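# The Incidental Trends Problem Revisited: Optimal panel unit root tests when the trends are unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers testing for a unit root in a panel of $n$ series, observed over $T$ periods, that load on common trends of unknown form. The trends may be deterministic or stochastic, smooth or broken, strong or weak. Only an upper bound on their number is given. Building on the treatment of trended factors in Pesaran and Smith (2026), we construct a test from weighted cross section averages. It controls size uniformly over all trend paths and loadings, under heterogeneous serial correlation, whenever $n/T^4\to0$. With Gaussian white noise errors and trends that are not too weak, it attains the power envelope of an investigator who knows the trends. A weighted version does so under heterogeneous serial correlation, for a broad class of trends, when $n/T\to0$. For trends of arbitrary strength, the smallest detectable departure from a unit root is shown to be of exact order $n^{-1/4}T^{-1}+T^{-2}$.

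## 1. Introduction

A large literature asks whether the deviations of individual series from their trends die out or accumulate. Panel unit root tests address this question for outputs, real exchange rates and earnings, and their properties depend heavily on what is assumed about the trends. This paper studies the testing problem when almost nothing is assumed about them.

Moon, Perron and Phillips (2007) showed how much the trends matter. With individual intercepts, the best test detects roots at a distance $n^{-1/2}T^{-1}$ from unity. With individual linear trends the distance is $n^{-1/4}T^{-1}$, and the best test is a different one. To use either, one must know the form of the trend. With latent factors, the optimal test of Wichert, Becheri, Drost and van den Akker (2019) requires strong factors, no incidental trends, and $n/T\to0$. To our knowledge two questions remain open. Can a test be valid for trends of every form and strength without sacrificing power? And which alternatives can be detected at all in that setting?

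Our starting point is Pesaran and Smith (2026), who estimate a stable autoregressive root in the presence of a strong factor, and do not consider unit root testing. They proxy the factor by cross section averages and argue conditionally on its path. The cost of removing the factor is then the trace of a projection of fixed rank against a bounded matrix, so its order is the same for stationary, trended and broken factors.

We combine this argument with an observation about signs. Mean reversion lowers the variance of long differences, whereas an omitted factor can only raise it. A positive quadratic form in de-factored data therefore errs on the safe side when the proxies are poor. The difficulty is to estimate its null mean with error $o_p(n^{-1/2})$ when factors may have been missed, and here again only their number turns out to matter.

There are three main results.

First, the proposed test has asymptotic size at most $\alpha$, uniformly over factor paths and loadings, if $n/T^4\to0$. No rank condition on the loadings and no minimum factor strength are needed.

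Second, this robustness costs no local power when the factors can be detected. In the Gaussian benchmark the test attains the envelope for known trends, whatever their paths. A single statistic thus reaches both rates of Moon, Perron and Phillips (2007), with the optimal constants against a common root. If the series trend because they load on a random walk with drift, it retains the faster rate, which linear detrending would forfeit. A weighted version extends the optimality to heterogeneous serial correlation.

Third, for factors of arbitrary strength the minimax separation rate is $n^{-1/4}T^{-1}+T^{-2}$, for every relative rate of growth of $n$ and $T$.

All results are asymptotic, and they assume that the idiosyncratic errors are independent across units.

**Related Literature:** Levin, Lin and Chu (2002) and Im, Pesaran and Shin (2003) assume independent units. Bai and Ng (2004, 2010) and Moon and Perron (2004) remove strong factors by principal components, and Pesaran (2007) uses cross section averages. In all of these the deterministic terms are specified in advance. Optimality with known deterministic terms is studied by Ploberger and Phillips (2002) and Moon, Perron and Phillips (2007, 2014).

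Several papers allow more general trends. Bai and Carrion-i-Silvestre (2009) estimate breaks. Westerlund (2016) and Robertson, Sarafidis and Westerlund (2018) propose instrumental variable and GMM tests for general trend functions. Norkutė and Westerlund (2021) treat the factors as parameters, but Westerlund, Norkutė and Stauskas (2022) find that the asymptotic normality of that approach fails at a unit root with incidental trends. As far as we know, none of these papers establishes size control uniformly in factor strength, or attains the known-trend envelope for general paths.

For slope coefficients, Armstrong, Weidner and Zeleneev (2025) give inference that is robust to weak factors, and Zhu (2019) shows that such robustness must cost efficiency. The one-sided unit root problem behaves differently.

Several of our tools are standard. Point optimal invariant testing follows King (1987) and Elliott, Rothenberg and Stock (1996). Weighted averages serve as factor proxies in Juodis and Sarafidis (2022). Our spectral estimator modifies that of Welch (1967). Section 7 draws on the variance ratios of Cochrane (1988) and the low-frequency transforms of Müller and Watson (2008).

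**Outline of the paper:** Section 2 gives the model. Section 3 derives the envelope for known trends. Section 4 constructs the test and bounds its size. Section 5 derives its local power, and Section 6 extends that analysis to heterogeneous serial correlation. Section 7 obtains the minimax rate. Section 8 concludes.

## 2. An overview of the model

For $i=1,\dots,n$ and $t=0,\dots,T$ we observe
$$y_{it}=\alpha_i+\gamma_i'f_t+e_{it},\qquad e_{it}=\rho_ie_{i,t-1}+u_{it},\qquad e_{i0}=0. \tag{1}$$
The null hypothesis is that $\rho_i=1$ for all $i$. We write $\phi_i=1-\rho_i=c_i/T$, and drop the subscript when the root is common. The vector $f_t$ collects all trends, deterministic or stochastic. With a common root, non-zero initial values simply add the factor $\rho^t$.

**Assumption 1.** The $\alpha_i$, $\gamma_i$ and $f_t$ are non-random and may depend on $(n,T)$. The dimension of $f_t$ is at most a known constant $R$.

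Random factors and loadings that are independent of the errors are covered by conditioning.

**Assumption 2.** For a constant $K\ge105$, $u_{it}=\sum_j\psi_{ij}\varepsilon_{i,t-j}$, where the $\varepsilon_{it}$ are independent over $i$ and $t$, with mean zero, unit variance, $E\varepsilon_{it}^4\ge1+1/K$ and $E\varepsilon_{it}^8\le K$. The autocovariances $r_i(d)$ and the spectrum $h_i(\theta)=\sum_dr_i(d)e^{\mathrm id\theta}$ satisfy
$$1/K\le h_i(\theta)\le K,\qquad \sum_dd^2|r_i(d)|\le K.$$

The bound $K\ge105$ ensures that normal innovations are admitted. Throughout, $n,T\to\infty$ jointly. The letter $C$ denotes a generic constant that does not depend on $n$, $T$, the factors or the loadings, and stochastic orders are uniform in the same sense. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Eigenvalues $\lambda_j(\cdot)$ are in decreasing order. We fix $\alpha<1/2$ and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

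Let $u_i=(u_{i1},\dots,u_{iT})'$, $\Gamma_i=Var(u_i)$ and $\omega_i^2=h_i(0)$. Rosenthal's inequality and the variance formula for quadratic forms give, for vectors $w$ and symmetric matrices $A$,
$$E(w'u_i)^8\le C\|w\|^8,\qquad \|A\|_F^2/C\le Var(u_i'Au_i)\le C\|A\|_F^2. \tag{2}$$
Let $\nabla w$ be the vector of first differences of $(0,w_1,\dots,w_T,0)$. Since $|h_i(\theta)-h_i(0)|\le K|1-e^{\mathrm i\theta}|^2$, Parseval's identity gives
$$|w'(\Gamma_i-\omega_i^2I)w|\le C\|\nabla w\|^2,\qquad \|(\Gamma_i-\omega_i^2I)w\|\le C\|\nabla w\|. \tag{3}$$

Let $z_i=(\Delta y_{i1},\dots,\Delta y_{iT})'$, let $F$ have rows $\Delta f_t'$, and let $N$ be the $T\times T$ matrix with ones strictly below the diagonal and zeros elsewhere. Then
$$z_i=F\gamma_i+\xi_i,\qquad \xi_i=(I+\phi_iN)^{-1}u_i.$$
Put $\iota=T^{-1/2}(1,\dots,1)'$ and $Q=N'N/T^2$. Because $N+N'=T\iota\iota'-I$,
$$\Omega:=(I+\phi N)^{-1}(I+\phi N')^{-1}=(\rho I+D(c))^{-1},\qquad D(c)=c\,\iota\iota'+c^2Q. \tag{4}$$
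The loss of variance due to mean reversion is measured by $B=I-\rho\Omega=D(\rho I+D)^{-1}$. As $c\to0$,
$$(1-o(1))D(c)\preceq B\preceq(1+o(1))D(c),\qquad \|B-(c/\rho)\iota\iota'\|_*\le Cc^2. \tag{5}$$
These follow from $D/(\rho+\|D\|)\preceq B\preceq D/\rho$, $\ tr(D/\rho-B)\le tr(D^2)/\rho^2$ and $tr\,Q<1/2$.

Two consequences of Weyl's inequalities will be used repeatedly.

First, the non-zero eigenvalues of $Q$ are
$$\lambda_j(Q)=\Big[2T\sin\frac{(2j-1)\pi}{4T-2}\Big]^{-2}\ge\frac{1}{\pi^2(2j-1)^2},\qquad j<T.$$
Suppose $H-I$ has rank at most $R$. Comparing the singular values of $HQ^{1/2}$ and $Q^{1/2}$ gives $\lambda_1(HQH')\ge\lambda_{R+1}(Q)\ge1/C$ and $\lambda_{j+R}(HQH')\le\lambda_j(Q)$. Hence $tr(HQH')\le C\|HQH'\|_F$. Since $H\iota\iota'H'$ has rank at most one, for every $c>0$,
$$\|HD(c)H'\|_F\ge c^2/C,\qquad tr(HD(c)H')\le C\|HD(c)H'\|_F. \tag{6}$$

Second, let $k_0=2R+1$. For a Hermitian $p\times p$ matrix $P$, let $\mathrm{tm}(P)$ be the mean of its eigenvalues after the $k_0$ largest and $k_0$ smallest are discarded. Suppose $W$ is Hermitian and $P-hI-W$ has rank at most $k_0$. Then $\lambda_{j+k_0}(W)\le\lambda_j(P)-h\le\lambda_{j-k_0}(W)$, and summing over the retained $j$ yields
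$$|\mathrm{tm}(P)-h|\le\frac{|tr\,W|+2k_0\|W\|}{p-2k_0}. \tag{7}$$
Neither (6) nor (7) depends on the magnitude of the low-rank term.

## 3. The power envelope when the trends are known

By the *Gaussian benchmark* we mean the model with a common root and i.i.d. normal errors of unknown variance. We write this variance as $\rho\sigma^2$, with $\sigma^2\in(1/K,K)$ fixed, so that $\xi_i\sim N(0,\sigma^2(I-B))$.

Let $V$ be an orthonormal basis of the column space of $F$, and $V_\perp$ one of its complement. Put $M=I-VV'$ and
$$\delta_n(c)=\sqrt{n/2}\,\|MD(c)M\|_F.$$
A sequence $c=c_n$ is called *local* if $\delta_n(c)$ is bounded. By (6), local sequences satisfy $c=O(n^{-1/4})$.

Suppose that $F$ is known. Tests that are invariant to the intercepts and loadings depend on the data only through $V_\perp'z_i$. Let $\beta_j$ be the eigenvalues of $V_\perp'BV_\perp$. Under the null with error variance $\sigma^2$, the log likelihood ratio is
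$$-\frac12\sum_{i=1}^n\sum_j\Big[\log(1-\beta_j)+\frac{\beta_j}{1-\beta_j}\chi_{ij}^2\Big], \tag{8}$$
where the $\chi_{ij}$ are independent standard normal variables. By (5), $\sum_j\beta_j^2=(2+o(1))\delta_n^2/n$. So (8) has mean $-\delta_n^2/2+o(1)$ and variance $\delta_n^2+o(1)$. Its $n$ centred summands have fourth moments $O(n^{-2})$, so it is asymptotically normal. The Neyman–Pearson lemma and Le Cam's third lemma now give the following.

**Proposition 1.** *In the Gaussian benchmark, an invariant test of asymptotic level $\alpha$ that knows $F$ has power at most $\Phi(\delta_n(c)-z_\alpha)+o(1)$ against a local sequence $c$.*

Table 1 gives four cases. The first two follow from $\delta_n\sim\sqrt{n/2}\,c\|M\iota\|^2$. In the third, $M\iota=0$ and the eigenvalues of $MQM$ tend to those of a Brownian bridge, $(\pi j)^{-2}$, whose squares sum to $1/90$. In the fourth there is one bridge for each regime. Rows 1 and 3 are the envelopes of Moon, Perron and Phillips (2007) for a common root.

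**Table 1. The envelope for selected trends**

| | Trends | $c$ | Limit of $\delta_n(c)$ |
|---|---|---|---|
| 1 | None, or random walks without drift | $xn^{-1/2}$ | $x/\sqrt2$ |
| 2 | One random walk with drift $\mu$ and innovation variance $\sigma_f^2$ | $xn^{-1/2}$ | $(x/\sqrt2)\,\sigma_f^2/(\sigma_f^2+\mu^2)$ |
| 3 | Linear trends | $xn^{-1/4}$ | $x^2/\sqrt{180}$ |
| 4 | Linear trends whose slopes change at sample fraction $b$ | $xn^{-1/4}$ | $x^2\sqrt{(b^4+(1-b)^4)/180}$ |

## 4. A test based on weighted cross section averages

### 4.1 The proxies and the test statistic

Without reference to the data, set aside two pilot groups, $\mathcal G_1$ and $\mathcal G_2$, of $n_1=\lfloor n^{3/4}\rfloor$ units each. The remaining $n_0$ units form $\mathcal G_0$. Let $Z_g$ have rows $z_i'$, $i\in\mathcal G_g$.

The first group supplies weights. Let $\hat V$ contain orthonormal eigenvectors of $Z_1'Z_1$ for those of its $R$ largest eigenvalues that exceed $(\log n)\lambda_{R+1}(Z_1'Z_1)$.

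The second group supplies the averages. With $X=Z_2\hat V$, set
$$\hat F=Z_2'X(X'X)^{+},\qquad H=I-\hat V\hat F',$$
where $+$ denotes the Moore–Penrose inverse. If no eigenvector is selected, $H=I$. Each column of $\hat F$ is a weighted cross section average of $\Delta y_{it}$, and $H'z_i=z_i-\hat F\hat V'z_i$ is the de-factored series.

Fix $\delta_0>0$, for example $\delta_0=z_\alpha$. Let $\hat c$ be the unique positive solution of $\sqrt{n/2}\,\|HD(c)H'\|_F=\delta_0$, and put
$$A=\frac{HD(\hat c)H'}{\|HD(\hat c)H'\|_F},\qquad q_i=z_i'Az_i,\quad i\in\mathcal G_0.$$
Thus $q_i$ combines the squared end point and the sum of squares of the cumulated de-factored series. However poor the proxies are, (6) shows that
$$A\succeq0,\qquad\|A\|_F=1,\qquad tr\,A\le C. \tag{9}$$

Let $\bar\Gamma$ and $\bar h$ denote averages over $\mathcal G_0$. Without factors, the null mean of the average $\bar q$ of the $q_i$ is
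$$tr(A\bar\Gamma)=\frac1{2\pi}\int_{-\pi}^{\pi}a(\theta)\bar h(\theta)\,d\theta,\qquad a(\theta)=\sum_{s,t}A_{st}e^{\mathrm i(s-t)\theta}\ge0.$$

To estimate $\bar h$, cut the sample into $p=\lceil(T/n^{1/4})^{1/2}\rceil$ blocks of length $\ell=\lfloor T/p\rfloor$. Let $\tau_t=\sqrt{2/(\ell+1)}\,\sin(\pi t/(\ell+1))$ for $1\le t\le\ell$, and $\tau_t=0$ otherwise. Let $\zeta_i(\theta)$ be the $p$-vector with entries $\sum_t\tau_{t-(j-1)\ell}\,e^{\mathrm it\theta}z_{it}$, and define
$$P(\theta)=\frac1{n_0}\sum_{i\in\mathcal G_0}\zeta_i\zeta_i^*,\qquad \hat\mu=\frac1{2\pi}\int_{-\pi}^{\pi}a(\theta)\,\mathrm{tm}(P(\theta))\,d\theta.$$
With $\hat\sigma_q^2$ the sample variance of the $q_i$, the test rejects when
$$\hat t=\sqrt{n_0}\,(\bar q-\hat\mu)/\hat\sigma_q<-z_\alpha.$$

In the rest of this section we assume $n/T^4\to0$, so that $p\to\infty$ and $\ell^{-2}=o(n^{-1/2})$. We condition on the pilot groups and use only (9).

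### 4.2 The error in the estimated mean

Suppose the null holds. Let $\zeta_i^0$ and $P^0$ be computed from $\xi_i$ in place of $z_i$. Then $P-P^0$ has rank at most $2R$.

*Bias.* We have $E\zeta_i^0\zeta_i^{0*}=\sum_dr_i(d)e^{\mathrm id\theta}S_d$, where $S_d$ is the matrix of inner products between the block tapers and their shifts by $d$. For $|d|\le\ell$ this matrix is bidiagonal. Its diagonal entries are
$$1-\tfrac12\sum_t(\tau_{t+d}-\tau_t)^2=1-O(d^2/\ell^2).$$
Its off-diagonal entries are sums of $|d|$ products, each $O(d^2/\ell^3)$. For $|d|>\ell$ we use $\|S_d\|\le1$. Therefore $\|S_d-I\|\le Cd^2/\ell^2$ for all $d$, and
$$\|EP^0-\bar h(\theta)I\|\le C\ell^{-2}.$$

*Sampling error.* Write $W=P^0-EP^0=n_0^{-1}\sum_iW_i$, with independent centred terms. By (2), $E(tr\,W)^2\le Cp/n$ and $E\,tr\,W_i^4\le Cp^4$. Also $EW_i^2\preceq E(\|\zeta_i^0\|^2\zeta_i^0\zeta_i^{0*})\preceq CpI$. Expanding the fourth power and using $tr(W_iW_j)^2\le tr(W_i^2W_j^2)$,
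$$E\|W\|^4\le n_0^{-4}\Big[3\sum_{i\ne j}tr(EW_i^2\,EW_j^2)+\sum_iE\,tr\,W_i^4\Big]\le C\Big(\frac{p^3}{n^2}+\frac{p^4}{n^3}\Big).$$

Applying (7) to the sum of the bias and the sampling error gives, uniformly in $\theta$,
$$E|\mathrm{tm}(P(\theta))-\bar h(\theta)|\le C\big(\ell^{-2}+n^{-1/2}p^{-1/4}+n^{-3/4}\big)=o(n^{-1/2}).$$
Since $a\ge0$ and $(2\pi)^{-1}\int a=tr\,A\le C$, it follows that
$$\hat\mu=tr(A\bar\Gamma)+o_p(n^{-1/2}). \tag{10}$$

Equation (10) also holds when $\xi_i\sim N(0,\Gamma_i-\omega_i^2B)$ with $c=O(n^{-1/4})$. The bounds on $W$ are unchanged. By (5), $EP^0$ changes by a matrix of rank one, which the choice $k_0=2R+1$ accommodates, plus a matrix of nuclear norm $O(n^{-1/2})$. The latter adds only $O(n^{-1/2}/p)$ to (7).

### 4.3 Size under arbitrary trends

Let $q_i^0=\xi_i'A\xi_i$, $\ g_i=\gamma_i'F'AF\gamma_i\ge0$ and $g=\sum_{\mathcal G_0}g_i$. Then
$$q_i=q_i^0+g_i+2\gamma_i'F'A\xi_i.$$
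The last terms are independent, with mean zero and variance at most $Cg_i$. Using (10), under the null
$$\sqrt{n_0}(\bar q-\hat\mu)=n_0^{-1/2}\sum_{\mathcal G_0}(q_i^0-Eq_i^0)+n_0^{-1/2}\big[g+O_p(\sqrt g)\big]+o_p(1). \tag{11}$$
The eigendecomposition of $A$, Minkowski's inequality, (2) and (9) give $E(q_i^0)^4\le C$. Also $Var(q_i^0)\ge1/C$. By the Berry–Esseen theorem, the first term of (11) is asymptotically $N(0,v^2)$, where $v^2$ is the average of these variances. The second term is bounded below by $-o_p(1)$.

If $g>n^{3/4}$, the right side of (11) is positive with probability tending to one, and the test does not reject.

If $g\le n^{3/4}$, the set $\mathcal I$ of units in $\mathcal G_0$ with $g_i\le n^{-1/8}$ omits at most $n^{7/8}$ of them. On $\mathcal I$, $E(q_i-q_i^0)^2\to0$ uniformly. Hence
$$\hat\sigma_q^2\ge\min_x\frac1{n_0}\sum_{\mathcal I}(q_i-x)^2=\min_x\frac1{n_0}\sum_{\mathcal I}(q_i^0-x)^2+o_p(1)\ge v^2-o_p(1). \tag{12}$$
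The last step holds because differences among the means $Eq_i^0$ only add to the sample variance. The rejection probability is therefore at most $\alpha+o(1)$. All bounds are uniform over matrices satisfying (9), so they also hold unconditionally.

**Theorem 1.** *Let $n/T^4\to0$. Under the null hypothesis,*
$$\limsup\ \sup\ \Pr(\hat t<-z_\alpha)\le\alpha,$$
*where the supremum is over all trends, loadings and errors satisfying Assumptions 1 and 2.*

## 5. Local power: unknown trends with homogeneous errors

For power, the proxies must work. Write $Z_g=\Lambda_gV'+E_g$, where $V$ has $k\le R$ columns and $E_g$ has rows $\xi_i'$.

**Condition S.** There is a positive definite $k\times k$ matrix $\Sigma$ such that $\Sigma/C\preceq\Lambda_g'\Lambda_g/|\mathcal G_g|\preceq C\Sigma$ for $g=0,1,2$. Its smallest eigenvalue $s$ satisfies
$$s/(n^{1/4}+Tn^{-1/2})\to\infty.$$

The first part says that the pilot groups are representative. Strong factors have $s\ge T/C$, and for them the second part follows from $n/T^4\to0$. Considerably weaker factors are allowed, and there is no upper limit on strength. When $k=0$ the condition is empty.

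Consider the Gaussian benchmark, a local sequence $c$, and $n/T^4\to0$. Let $c_*$ solve $\delta_n(c_*)=\delta_0$, and define
$$U=\Big(\frac{D(c_*)}{\|MD(c_*)M\|_F}\Big)^{1/2},\qquad G_*=MU,\qquad A_*=G_*G_*',\qquad G=HU.$$
Thus $A_*$ is the matrix that would be used if $F$ were known. By (6), $\|G_*\|_F=O(1)$ and $\|U\|_F^2=O(n^{1/4})$. Under Condition S,
$$\eta^2:=(1+T/n_1)/s=o(n^{-1/4}).$$

*The weights.* For unit vectors $x$ and $y$, $x'E_1y$ is normal with bounded variance. The usual net argument (Vershynin, 2018, Section 4.4) gives $\|E_1\|^2=O_p(n_1+T)$. The law of large numbers, applied to $2R+1$ rows or columns of $E_1$, shows that with probability tending to one
$$\lambda_{R+1}(Z_1'Z_1)\ge\lambda_{2R+1}(E_1'E_1)\ge(n_1+T)/C.$$
Also $\lambda_{k+1}(Z_1'Z_1)\le\|E_1\|^2$, and $\lambda_k(Z_1'Z_1)\ge n_1s/C$ with probability tending to one. Since $\eta^2\log n\to0$, exactly $k$ eigenvectors are selected with probability tending to one. Because $Z_1M=E_1M$,
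$$\|M\hat V\|\le\|E_1\|/\lambda_k(Z_1'Z_1)^{1/2}=O_p(\eta).$$

*The averages.* Let $H_0=I-\hat V(V'\hat V)^{-1}V'$ and $G_0=H_0U$. Then $V'H_0=0$, so $H_0=MH_0=M-M\hat V(V'\hat V)^{-1}V'$. Consequently
$$\|G_0-G_*\|_F^2=O_p(\eta^2n^{1/4})=o_p(1).$$
Now condition on $\mathcal G_1$ and write $X=X_0+E_2\hat V$, with $X_0=\Lambda_2V'\hat V$. The smallest eigenvalue of $X_0'X_0$ is at least $n_1s/C$, while $\|E_2\hat V\|^2=O_p(n_1)$. So $X'X\succeq X_0'X_0/4$ with probability tending to one. On this event $H\hat V=0$, and hence $H=HH_0$. Since $Z_2H_0=E_2H_0$,
$$G=G_0-\hat V\Theta,\qquad\Theta=(X'X)^{-1}X'E_2G_0.$$
Let $P_0$ be the projection on the columns of $X_0$. Then
$$\|X_0\Theta\|_F\le C\|P_0E_2G_0\|_F+C(n_1s)^{-1/2}\|\hat V'E_2'E_2G_0\|_F.$$

The first term is $O_p(1)$, because $E\|P_0E_2G_0\|_F^2\le C\,tr(P_0)\|G_0\|_F^2$. This is a trace bound of the kind used by Pesaran and Smith (2026).

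In the second term, $\hat V'E_2'E_2G_0=n_1\hat V'\bar\Omega G_0+O_p(\sqrt{n_1})$, where $\bar\Omega$ is the average of $Var(\xi_i)$ over $\mathcal G_2$. Let $\nu=\|\bar\Omega-\sigma^2I\|$. Since $G_0=MG_0$, we have $\|\hat V'\bar\Omega G_0\|_F=O_p(\eta+\nu)$.

Finally, $\Lambda_2V'G=-X_0\Theta$. Therefore
$$\|\Sigma^{1/2}V'G\|_F^2\le\frac{C}{n_1}\|X_0\Theta\|_F^2=O_p\Big(\frac1{n_1}+\frac{\eta^2+\nu^2}{s}\Big)=o_p(n^{-1/2}), \tag{13}$$
where we used $\nu=O(n^{-1/4})$ and $1/s=o(n^{-1/4})$. In particular $\|\Theta\|_F=o_p(1)$, and
$$\|G-G_*\|_F=o_p(1). \tag{14}$$

*The statistic.* By (14), $\sqrt{n/2}\,\|HD(c_*)H'\|_F\to_p\delta_0$. We have $D(xc)\succeq xD(c)$ for $x\ge1$, and the reverse for $x\le1$. It follows that $\hat c/c_*\to_p1$, and that $A$ lies between $(1\pm o_p(1))GG'$ in the semidefinite order. Equation (13) and Condition S then give $g=o_p(\sqrt n)$.

Next, $G-G_*=M(G-G_*)+VV'G$ and $\|B^{1/2}M\|^2=O(n^{-1/2})$. So (13) and (14) imply $\|B^{1/2}(G-G_*)\|_F=o_p(n^{-1/4})$. With (5), this yields
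$$\sqrt n\,tr(AB)=\sqrt n\,tr(A_*D(c))+o_p(1). \tag{15}$$

Given the pilot groups, the $q_i^0$ are i.i.d. with mean $\sigma^2tr\,A-\sigma^2tr(AB)$ and variance $2\sigma^4+o(1)$. By (10), $\hat\mu=\sigma^2tr\,A+o_p(n^{-1/2})$. As in (11), the factor terms are negligible in the numerator of $\hat t$. They are also negligible in $\hat\sigma_q$, because $n^{-1}\sum g_i^2\le g^2/n=o_p(1)$. Hence $\hat t+\sqrt{n/2}\,tr(A_*D(c))$ is asymptotically standard normal.

It remains to compare this shift with the envelope. The quantity $tr(A_*D(c))$ is the inner product of $MD(c)M$ with the unit vector $A_*$. So the shift equals $\delta_n(c)$ when $c=c_*$. There are also two cases in which every local sequence gives the same direction:

- If $n^{1/4}\|M\iota\|^2\to\infty$, then $c\|M\iota\|^2=O(n^{-1/2})$ forces $c^2=o(n^{-1/2})$. So $MD(c)M=cM\iota\iota'M+o(n^{-1/2})$.
- If $n^{1/4}\|M\iota\|^2\to0$, then $MD(c)M=c^2MQM+o(n^{-1/2})$.

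In short, we have proved the following.

**Theorem 2.** *In the Gaussian benchmark, let $n/T^4\to0$ and let Condition S hold. Against any local sequence $c$,*
$$\Pr(\hat t<-z_\alpha)=\Phi\Big(\sqrt{n/2}\,tr(A_*D(c))-z_\alpha\Big)+o(1). \tag{16}$$
*For every path of the trends, this equals the envelope of Proposition 1 at the alternative where $\delta_n(c)=\delta_0$. If $n^{1/4}\|M\iota\|^2$ tends to zero or to infinity, it equals the envelope at every local alternative.*

The last statement covers all four rows of Table 1. The test is not told which row applies, or the date of any break.

## 6. Local power: unknown trends with heterogeneous serial correlation

Theorem 1 already allows heterogeneous serial correlation. For efficiency, however, units must be weighted by their long run variances, as Wichert et al. (2019) emphasise. In this section we assume $n/T\to0$, as they do, and take $K$ as known.

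Let $\ell_1=\lfloor\min(n,T/n)^{1/2}\rfloor$ and $L=\lfloor T/\ell_1\rfloor$. Let the columns of the $T\times L$ matrix $\Psi$ be the normalised indicators of consecutive runs of $\ell_1$ periods. For $i\in\mathcal G_0$ put
$$x_i=L^{-1}\|\Psi'(I-\hat V\hat V')z_i\|^2,\qquad\hat\omega_i^2=\min(K,x_i).$$
Let $\hat t_w$ be the statistic of Section 4 computed from $z_i/\hat\omega_i$, with the same matrix $A$.

### 6.1 The effect of estimating the weights

Condition on the pilot groups, and put $o_i^2=\min(K,Ex_i)$. Whatever the factors are, $Ex_i\ge1/C$, and (2) gives $Var(x_i)\le C(Ex_i)^2/L$. Since $n/L\to0$, the relative errors $\epsilon_i=o_i^2/\hat\omega_i^2-1$ satisfy $\sum_i\epsilon_i^2=o_p(1)$.

The data $z_i/o_i$ satisfy Assumptions 1 and 2 with a larger constant, so Section 4 applies to them. Passing from $o_i$ to $\hat\omega_i$ multiplies $q_i$ and $\zeta_i\zeta_i^*$ by $1+\epsilon_i$. This has three effects.

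1. Since $q_i\le2q_i^0+2g_i$, the Cauchy–Schwarz inequality shows that $\sqrt{n_0}\,\bar q$ changes by $o_p(1+g/\sqrt n)$.
2. The rank of $P-P^0$ is still at most $2R$. The matrix $P^0$ changes by a matrix of nuclear norm at most $n_0^{-1}(\sum\epsilon_i^2)^{1/2}(\sum\|\zeta_i^0\|^4)^{1/2}$. The integral of this bound against $a(\theta)$ is $o_p(p/\sqrt n)$, so (7) shows that (10) is preserved.
3. The sample standard deviation over $\mathcal I$ in (12) changes by $o_p(1)$. So does $\hat\sigma_q$ itself when $g=o_p(\sqrt n)$.

Thus the proof of Theorem 1 applies to $\hat t_w$. When $g=o_p(\sqrt n)$, we may also replace $\hat\omega_i$ by $o_i$ in computing power.

### 6.2 The envelope and its attainment

Now let the errors be Gaussian, the root common, and $c$ local. We add one condition.

**Condition L.** $\|\nabla G_*\|_F\to0$.

This says that the optimal quadratic form is concentrated at low frequencies. It holds if $\|M\iota\|\to1$, since then $\|A_*-\iota\iota'\|_*\to0$. It also holds if $\|\nabla V\|^2=O(1/T)$, since $tr(\nabla D(c_*)\nabla')=O(c_*/T)$ and so $\|\nabla G_*\|_F^2=O(n^{1/4}/T)$. The second case covers trends whose slopes are fixed functions of $t/T$ that have bounded variation and are linearly independent in $L^2$. Rows 1, 3 and 4 of Table 1 are included, but row 2 is not.

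*Approximating the alternative.* Write $(I+\phi N')^{-1}=I-J$, where $J_{ts}=\phi\rho^{s-t-1}$ for $s>t$ and $J_{ts}=0$ otherwise. Each zero-padded column of $J$ has total variation at most $2\phi$, so $\|\nabla J\|_F\le2\phi\sqrt T$. By (3) and (4), in Frobenius norm,
$$Var(\xi_i)=\omega_i^2\Omega+(I-J)'(\Gamma_i-\omega_i^2I)(I-J)=\Gamma_i-\omega_i^2B+O(c/\sqrt T).$$
Dropping the remainder changes the law of the sample by a Kullback–Leibler divergence of $O(nc^2/T)=o(1)$. We may therefore take $\xi_i\sim N(0,\Gamma_i-\omega_i^2B)$.

*The envelope.* Suppose $F$ and the $\Gamma_i$ are known, and let $\Pi_i=V_\perp(V_\perp'\Gamma_iV_\perp)^{-1}V_\perp'$ and $Y=n^{1/4}MB^{1/2}$. The log likelihood ratio has the form (8), where for unit $i$ the $\beta_j$ are the eigenvalues of $n^{-1/2}\omega_i^2Y'\Pi_iY$.

A local sequence has $c\le Cc_*$, so $YY'\preceq CA_*$. Hence $\|Y\|_F=O(1)$ and $\|\nabla Y\|_F\to0$. Since $\Pi_i\Gamma_iY=Y$ and $\|\Pi_i\|\le K$, (3) gives $\|\omega_i^2Y'\Pi_iY-Y'Y\|_F\to0$ uniformly in $i$. The envelope is thus the same as in Proposition 1.

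*Attainment.* Under Condition S the derivation of (13)–(15) goes through with one change. Now $\nu=O(1)$, which suffices in (13) because Condition S and $n/T\to0$ imply $s/\sqrt n\to\infty$. By (3), (14) and Condition L, the unweighted $q_i^0$ has mean $\omega_i^2tr\,A+o_p(1)$ and variance $2\omega_i^4+o_p(1)$, uniformly in $i$.

The weights are consistent on average. By (3), the errors contribute $\omega_i^2+o(1)$ to $Ex_i$. For the factors, note that
$$\|\Lambda_1V'(I-\hat V\hat V')\|\le\|Z_1(I-\hat V\hat V')\|+\|E_1\|\le2\|E_1\|.$$
By Condition S, their average contribution to $Ex_i$ is therefore $O_p(T/(Ln_1))=o_p(1)$. So the bounded ratios $\omega_i^2/o_i^2$ tend to one in mean square over $i$.

It follows that the sample variance of the weighted $q_i$ tends to $2$. By (10) and (15), the numerator of $\hat t_w$ is asymptotically normal with variance $2$ and mean $-\sqrt n\,tr(A_*D(c))$.

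**Theorem 3.** *Let $n/T\to0$. The conclusion of Theorem 1 holds for $\hat t_w$. Suppose also that the root is common, that the errors are Gaussian with any heterogeneous spectra allowed by Assumption 2, and that Conditions S and L hold. Then $\Phi(\delta_n(c)-z_\alpha)$ bounds the local power of invariant tests that know the trends and the spectra, and all conclusions of Theorem 2 hold for $\hat t_w$.*

## 7. Trends of arbitrary strength: the minimax rate

When Condition S fails, the tests above remain valid but may lose power. We now determine what can be guaranteed with no condition on the loadings or on the ratio of $n$ to $T$. Let
$$r_{nT}=n^{-1/4}+T^{-1}.$$

### 7.1 A variance ratio based on smallest eigenvalues

Let $v_j$ have entries $\sqrt{2/(T+1)}\,\sin(2\pi jt/(T+1))$. For $2j\le T$ these vectors are orthonormal and orthogonal to $\iota$. With $j_0=\lceil9(R+1)^{3/2}\rceil$, put
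$$V_L=(v_1,\dots,v_{R+1}),\qquad V_H=(v_{j_0+1},\dots,v_{j_0+R+1}).$$
Let $\hat\lambda_L$ be the smallest eigenvalue of $n^{-1}\sum_iV_L'z_iz_i'V_L$. Define $\hat\lambda_H$ likewise, and let
$$VR=1-\hat\lambda_L/\hat\lambda_H.$$

We consider roots $\rho_i\in[0,1]$ with $\max_i(1+c_i)\le K\min_i(1+c_i)$. This covers every common root in $[0,1]$, as well as heterogeneous roots close to unity. Put $\tilde c_i=\min(c_i,1)$ and $\bar c^2=n^{-1}\sum_i\tilde c_i^2$.

*Removing the factors.* For either block, write the $n\times(R+1)$ matrix of transformed data as $\mathcal L+\mathcal E$, where the factor part $\mathcal L$ is non-random with rank at most $R$. Some unit vector is annihilated by $\mathcal L$, which bounds the smallest eigenvalue from above. Projecting out the columns of $\mathcal L$, with projection $P_{\mathcal L}$, bounds it from below. Thus
$$\lambda_{\min}(\mathcal E'\mathcal E)-tr(\mathcal E'P_{\mathcal L}\mathcal E)\le n\hat\lambda\le\lambda_{\max}(\mathcal E'\mathcal E). \tag{17}$$
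The expectation of the trace is at most $R(R+1)$ times the largest variance of an entry of $\mathcal E$, whatever the factors are.

*The variances under white noise.* Let $v$ be a unit vector in the span of either block, with $v_0=v_{T+1}=0$, and let $\dot v_t=v_t-v_{t+1}$. Dropping the index $i$, summation by parts gives $v'\xi=w'u$, where
$$w_t=\sum_{s=t}^T\rho^{s-t}\dot v_s.$$
We claim that
$$\frac1{\rho+c^2v'Qv}\le\|w\|^2\le\frac1{\rho+c^2/(T^2\|\nabla v\|^2)}. \tag{18}$$
For the lower bound, $\|w\|^2=v'\Omega v\ge1/(v'\Omega^{-1}v)$, and we use (4) with $\iota'v=0$. For the upper bound, $w$ is part of the output of a filter applied to $v$ whose squared gain is $x/(\phi^2+\rho x)$, where $x=|1-e^{\mathrm i\theta}|^2$. This function is concave in $x$, so Parseval's identity and Jensen's inequality give the bound. In particular, $\|w\|^2$ is of exact order $(1+c)^{-2}$.

Let $b=4\pi^2(R+1)^2$. The $v_j$ are eigenvectors of $\nabla'\nabla$ with eigenvalues $4\sin^2(\pi j/(T+1))$, so $T^2\|\nabla v\|^2\le b$ in the low block. Summing the sines gives $\|Nv_j\|\le T/j$, so $v'Qv\le(R+1)/j_0^2\le1/(2b)$ in the high block. With $m=[\rho+c^2/(2b)]^{-1}$, (18) yields
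$$\|w\|^2\ge m\ \text{ in the high block},\qquad\|w\|^2\le m\Big(1-\frac{\tilde c^2}{2b+2}\Big)\ \text{ in the low block}. \tag{19}$$

*Serial correlation.* We have $|\dot v_t|\le CT^{-3/2}$, and $|\dot v_t-\dot v_{t+1}|\le CT^{-5/2}$ for $t<T$. Also
$$w_t-w_{t+1}=\sum_{j=0}^{T-t-1}\rho^j(\dot v_{t+j}-\dot v_{t+j+1})+\rho^{T-t}\dot v_T,\qquad\sum_{j<T}\rho^j\le\frac{2T}{1+c}.$$
Hence $\sum_{t=1}^T(w_t-w_{t+1})^2\le CT^{-2}/(1+c)$ and $|w_1|\le CT^{-1/2}/(1+c)$. Moreover $w_1=v_1-\phi\sum_{s\ge2}\rho^{s-2}v_s$, and the entries of $v$ sum to zero, so $|w_1|\le CT^{-3/2}+c^2T^{-1/2}$.

Use the first bound on $w_1$ when $c\ge1$ and the second when $c<1$. This gives $\|\nabla w\|^2\le C\|w\|^2(T^{-2}+\tilde c^2/T)$. By (3),
$$Var(v'\xi_i)=\omega_i^2\|w\|^2\big[1+O(T^{-2}+\tilde c_i^2/T)\big]. \tag{20}$$

These variances are of the same order for all $i$. By (2), the sampling error in $\mathcal E'\mathcal E/n$ is $O_p(n^{-1/2})$ relative to that order, and the trace term in (17) contributes $O_p(1/n)$. Under the null $w=v$, and (17) and (20) give $VR=O_p(r_{nT}^2)$. In general, (17), (19) and (20) give
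$$VR\ge\bar c^2/C-O_p(r_{nT}^2). \tag{21}$$

### 7.2 Alternatives that cannot be detected

Heterogeneous trends can offset the negative autocovariances that mean reversion creates, a point made for earnings by Guvenen (2009). We use two constructions of this kind. In each, the root is common, the loadings are independent normal draws, and the intercepts are chosen so that $y_{i0}=0$. The smallest power over fixed loadings is at most the average power over these draws.

The first construction reproduces the known incidental trends bound. Take the Gaussian benchmark with $\sigma=1$, and add the trend $f_t=t$ with loadings of variance $c/(\rho T)$. Then
$$Var(z_i)=I-B+(c/\rho)\iota\iota'.$$
By (5) this is within $Cc^2$ of $I$ in Frobenius norm. The Kullback–Leibler divergence from a panel of pure random walks is $O(nc^4)$, which vanishes if $c=o(n^{-1/4})$.

The second construction shows that a larger cross section does not always help. Take standard normal errors and $0<c\le1/T$. Add the factor $\rho^t$ with loadings of variance $1/(1-\rho^2)$. Each series is then a stationary autoregression plus an intercept, and its differences have autocovariances $-\phi\rho^{d-1}/(1+\rho)$ for $d\ge1$. Add also the trend $t$ with loadings of variance $\phi\rho^{T-1}/(1+\rho)$. Now $Var(z_i)$ is a Toeplitz matrix with $r(0)\to1$ and
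$$r(d)=-\frac{\phi(\rho^{d-1}-\rho^{T-1})}{1+\rho},\qquad|r(d)|\le\frac{c^2}T,\qquad1\le d<T.$$
Set $r(d)=0$ for $|d|\ge T$. Then $\sum_{d\ne0}|r(d)|\le2c^2\to0$ and $\sum_dd^2|r(d)|\le c^2T^2\le1$. So these are the autocovariances of a Gaussian process satisfying Assumption 2. For every $n$, this alternative has exactly the distribution of a unit root panel without factors.

If $c=o(r_{nT})$, every subsequence has a further subsequence along which one of the two constructions applies. Together with (21), this proves the following.

**Theorem 4.** *Let Assumptions 1 and 2 hold, and let $n,T\to\infty$ at any relative rate.*

*(i) There is a constant $\kappa$, depending only on $(\alpha,K,R)$, such that the test that rejects when $VR>\kappa r_{nT}^2$ has asymptotic size at most $\alpha$. Against roots $\rho_i\in[0,1]$ with $\max_i(1+c_i)\le K\min_i(1+c_i)$ and $\bar c/r_{nT}\to\infty$, its power tends to one. Both statements are uniform in the trends, loadings and errors.*

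*(ii) Let $R\ge2$ and $c=o(r_{nT})$. For any test of asymptotic size at most $\alpha$, the smallest power against $\rho=1-c/T$, over trends, loadings and errors, is at most $\alpha+o(1)$.*

*Hence, for $R\ge2$, the minimax separation rate for $1-\rho$ is $n^{-1/4}T^{-1}+T^{-2}$.*

The two terms are equal when $n=T^4$, which is the boundary that appears in Theorems 1 and 2.

The tests can be combined, following the power enhancement principle of Fan, Liao and Yao (2015). Reject if $\hat t<-z_\alpha$ or if $VR>\kappa_nr_{nT}^2$, where $\kappa_n\to\infty$ as slowly as desired. The second event has vanishing probability under the null. So the combined test has the size of Theorem 1 and at least the power of Theorem 2. It is also consistent against the alternatives of Theorem 4(i) whenever $\bar c^2/(\kappa_nr_{nT}^2)\to\infty$, and it does not require knowledge of $K$.

## 8. Concluding remarks

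The form of the trends need not be specified in order to test for a unit root in a large panel. Size can be controlled using only a bound on their number. When they are strong enough to be proxied by cross section averages, nothing is lost asymptotically in the Gaussian models of Theorems 2 and 3 by not knowing them. When they may be arbitrarily weak, the detectable distance from unity is of order $n^{-1/4}T^{-1}+T^{-2}$.

The following questions are not settled here.

- The exact envelope under serial correlation, when Condition L fails or $n/T$ does not tend to zero.
- The best attainable power, beyond its rate, for factors that violate Condition S.
- Extensions to spatially dependent errors, time-varying volatility and a growing number of factors.
- Small sample performance. The tuning sequences were chosen to keep the proofs short and have not been assessed by simulation.
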